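\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Sec}{\mathcal C}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Polar foliations centred at every point]{On compact manifolds with a polar foliation centred at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross characterized symmetric spaces, among homogeneous spaces of compact semisimple Lie groups, by the polarity of the isotropy action. We remove both the transitive group and the isotropy group from this result. If almost every point of a compact Riemannian manifold is an isolated point leaf of some polar foliation, then the universal cover is a compact product of symmetric spaces and Blaschke manifolds. By the recently announced solution of the Blaschke conjecture, it is therefore symmetric. We also determine all polar foliations with a point leaf on compact simply connected homogeneous spaces, up to those on symmetric spaces of rank one.
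\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A symmetric space of compact type has generalized polar coordinates around each of its points: the orbits of the isotropy group are crossed at right angles by the maximal flats. This picture can be described without mentioning any group. In this article we ask whether it characterizes symmetric spaces among all compact Riemannian manifolds.

A \emph{singular Riemannian foliation} of a complete Riemannian manifold~$M$ is a singular foliation, with connected leaves, such that a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. It is \emph{polar} if each point lies on a \emph{section}, that is, a complete, totally geodesic, immersed submanifold which meets all leaves orthogonally and whose dimension is the codimension of the regular leaves. The orbits of a polar action of a connected group form a polar foliation, but a polar foliation need not come from any isometries. We call $p\in M$ a \emph{centre} of~$M$ if there is a polar foliation of~$M$ which has $\{p\}$ as a leaf and has no other point leaves near~$p$.

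Every point of a symmetric space of compact type is a centre. The same holds in a simply connected \emph{Blaschke manifold}, i.e.\ a compact manifold whose injectivity radius equals its diameter; here the leaves are the level sets of the distance from~$p$, see~\cite[Ch.~5]{besse}.

In the opposite direction, Kollross and Podest\`a~\cite{kp} proved that a homogeneous space $G/H$ of a compact simple Lie group is locally symmetric if its isotropy action is non-trivial and polar. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross~\cite[Thm.~1.1]{ddk} extended this to compact semisimple~$G$. Both proofs go through the classification of polar isotropy representations, and \cite[\S6]{ddk} asks for a geometric argument. We give such an argument, and it requires neither $G$ nor~$H$.

\begin{theorem}\label{th:main}
Let $M$ be a compact Riemannian manifold almost all of whose points are centres. Then the universal cover of~$M$ is compact, and each of its de Rham factors is a symmetric space or a Blaschke manifold.
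\end{theorem}

The metric is only assumed to be smooth. The foliations belonging to different points need not be related: they may have different codimensions and need not depend measurably on the point. Nothing is assumed about the curvature or the closedness of their sections.

The Blaschke conjecture states that every Blaschke manifold is a compact symmetric space of rank one. A proof is given in the recent preprint~\cite{blaschke}. Together with Theorem~\ref{th:main} it yields the following.

\begin{corollary}\label{cor:main}
A compact simply connected Riemannian manifold is symmetric if and only if all, or equivalently almost all, of its points are centres.
\end{corollary}

This statement contains the Blaschke conjecture for simply connected manifolds, so that input cannot be avoided. We use~\cite{blaschke} only here and in Theorem~\ref{th:quot}, which gives the full list of manifolds when simple connectivity is dropped.

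If $M$ is homogeneous, then a single point leaf is enough, and it need not be isolated.

\begin{theorem}\label{th:hom}
Let $\F$ be a polar foliation with a point leaf on a compact simply connected homogeneous Riemannian manifold~$M$. Then $(M,\F)$ is a Riemannian product of foliated manifolds of the following kinds:
\begin{enumerate}
\item a homogeneous space, foliated by points;
\item a symmetric space, foliated by the orbits of a connected isotropy group;
\item symmetric spaces of rank one, with polar foliations that have a point leaf.
\end{enumerate}
In particular, if $M$ is irreducible and some leaf is not a point, then $M$ is symmetric.
\end{theorem}

The main theorem of~\cite{ddk} is the case where $\F$ consists of isotropy orbits, see Remark~\ref{rm:ddk}. Di Scala~\cite{discala} proved local symmetry of homogeneous spaces with a polar action that has a fixed point, assuming that a section is compact and locally symmetric. When $M$ is known to be symmetric, the splitting in Theorem~\ref{th:hom} is due to Lytchak~\cite{lytchak}; see~\cite{dk} for actions. Without homogeneity, the closest result we know is that of Molina and Olmos~\cite{mo}: a locally irreducible manifold in which almost every geodesic lies in a compact flat of dimension at least two is locally symmetric.

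From \cite{hptt}, \cite{eo} and~\cite{mo} we take the strategy of deducing symmetry from the Berger--Simons holonomy theorem. In our situation no flats are given, and the main work is to determine the sections. On a homogeneous space this is done by projecting Killing fields onto them. In general $M$ is not known to have any Killing fields, and we produce Killing fields on the sections by moving the centre. A version of Sard's theorem makes this possible without any regularity of the family of foliations.

\medskip
Section~\ref{sect:prelim} recalls the structure of polar foliations and contains two lemmas on their reflection groups. Theorem~\ref{th:hom} is proved in~\S\ref{sect:hom} and Theorem~\ref{th:main} in~\S\ref{sect:general}. In~\S\ref{sect:remarks} we treat quotients and show by examples that the hypotheses are needed. Two questions are raised in~\S\ref{sect:open}.

\section{Preliminaries}\label{sect:prelim}

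Manifolds are connected. A \emph{reflection} is an isometry whose differential at some fixed point is a hyperplane reflection. Its \emph{mirrors} are the components of codimension one of its fixed point set.

Let $\F$ be a polar foliation of codimension~$k$ on a complete simply connected manifold~$M$ of dimension~$n$. We use the following standard facts; see \cite{alex}, \cite{at}, \cite[\S2]{lytchak} and, for isoparametric foliations, \cite[Ch.~6]{pt}.

\begin{itemize}
\item[(P1)] The leaves are closed and equidistant. The leaf space is isometric to $\Sigma/W$, where $\Sigma$ is the universal cover of a section and $W$ is a discrete group generated by reflections. Let $\pi\colon M\to\Sigma/W$ be the projection. Each section can be parametrized by an isometric immersion $c\colon\Sigma\to M$ such that $\pi\circ c$ is the quotient map. We denote the set of all these parametrizations of all sections by~$\Sec$. It is invariant under $c\mapsto c\circ w$ for $w\in W$, and the leaf over $x\in\Sigma$ is $\{c(x):c\in\Sec\}$.
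\item[(P2)] Let $q$ lie in the leaf over~$x$, and let $\nu_q$ be the normal space of this leaf. The sets $\{d_xc(y):c\in\Sec,\ c(x)=q\}$, where $y\in T_x\Sigma$, are the leaves of an isoparametric foliation of~$\nu_q$, the \emph{slice foliation}. Its sections are the spaces $d_xc(T_x\Sigma)$ and its Weyl group is the stabilizer~$W_x$. If the action of $W_x$ on $T_x\Sigma$ splits as a product, then the slice foliation splits accordingly as an orthogonal product.
\item[(P3)] Each mirror $F$ of~$W$ has a multiplicity $m_F\ge1$, with $m_{wF}=m_F$ for $w\in W$. The leaf over~$x$ has dimension $n-k-\sum_{F\ni x}m_F$.
\end{itemize}

Suppose that the leaf over $o\in\Sigma$ is a point~$p$, and write $c_*=d_oc$. Every vector in $T_pM$ has the form~$c_*y$, the map $\exp_p$ sends the leaves of the slice foliation onto those of~$\F$, and
\begin{equation}\label{eq:dist}
d(p,c(x))=d(x,Wo)\qquad\text{for all }c\in\Sec,\ x\in\Sigma.
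\end{equation}
The vector $c_*y$ is independent of~$c$ if and only if $W_o$ fixes~$y$. The point leaf is isolated if and only if this happens only for $y=0$.

On any complete manifold we consider the locally Lipschitz function
\[
\delta\colon TM\to\R,\qquad \delta(v)=d(p,\exp_pv)\quad\text{for }v\in T_pM.
\]
The geodesic $\exp(tv)$, $0\le t\le1$, is minimizing if and only if $\delta(v)=|v|$. Hence a compact manifold is Blaschke if $\delta(v)$ depends only on~$|v|$. We will combine this with the Berger--Simons theorem~\cite{simons}: a complete simply connected irreducible manifold is symmetric unless its holonomy group is transitive on the unit sphere.

For symmetric spaces the next lemma appears in \cite{kollross} and~\cite[\S4]{lytchak}. It is also close to Nikolayevsky's description~\cite{niko} of homogeneous spaces with a totally geodesic hypersurface. We give a direct proof.

\begin{lemma}\label{lm:refl}
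Let $\Sigma$ be complete and simply connected, and assume that the Killing fields of bounded length span some tangent space of~$\Sigma$. Let $W$ be a discrete group generated by reflections of~$\Sigma$. Then
\[
\Sigma=\Sigma_0\times\Sigma_1\times\dots\times\Sigma_l,\qquad W=W_1\times\dots\times W_l,
\]
where $\Sigma_0$ has no Euclidean factor, $\Sigma_1=\R^d$ with $d\ge 0$, the $\Sigma_i$ with $i\ge2$ are round spheres of dimension at least two, and $W_i$ is generated by reflections of~$\Sigma_i$.
\end{lemma}

\begin{proof}
The connected isometry group $G$ of $\Sigma$ has an open orbit, so it is transitive, and the bounded Killing fields span every tangent space. Let $r$ be a reflection, $x$ a point of a mirror of~$r$, and $\nu$ a unit normal to the mirror at~$x$. The isotropy group $K=G_x\subseteq\mathsf{SO}(T_x\Sigma)$ is connected and normalized by~$r$. For $A\in\g k$, the element $\frac12(A-rAr)$ of~$\g k$ is the map
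\[
y\mapsto\langle\nu,y\rangle A\nu-\langle A\nu,y\rangle\nu.
\]
These maps generate $\g{so}(D)$, where $D=\R\nu\oplus\g k\nu$. If $\dim D\ge2$, the orbit $K\nu$ thus contains the unit sphere of~$D$, and equals it for dimension reasons. If $\dim D=1$, then $K$ fixes~$\nu$. In both cases $D$ is $K$-invariant, and all of $\mathsf O(D)\times\{\id_{D^\perp}\}$ is induced by isometries fixing~$x$.

Extend $D$ to a $G$-invariant distribution. It is also invariant under $\mathsf O(D)$, which normalizes~$G$. The second fundamental forms of $D^\perp$ and~$D$ at~$x$ are therefore $\mathsf O(D)$-invariant. It follows that $D^\perp$ is autoparallel and that $(\nabla_XY)_{D^\perp}=\langle X,Y\rangle\eta$ for sections $X,Y$ of~$D$, where $\eta$ is a $G$-invariant section of~$D^\perp$. Every Killing field~$\xi$ commutes with~$\eta$, so its component $\xi_D$ satisfies
\[
\eta\bigl(|\xi_D|^2\bigr)=2\langle\nabla_\eta\xi,\xi_D\rangle=2\langle\nabla_\xi\eta,\xi_D\rangle=-2|\eta|^2|\xi_D|^2.
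\]
The field $\eta$ is complete and has constant length. Choosing $\xi$ bounded with $\xi_D\neq0$, we obtain $\eta=0$.

Thus $D$ is parallel. It is tangent to a factor of~$\Sigma$ which is a line or has constant curvature, and $r$ acts trivially on the complementary factor. Hyperbolic space is excluded, since it has no non-zero bounded Killing field. So each reflection acts only on the Euclidean de Rham factor, or only on one de Rham factor which is a round sphere.
\end{proof}

A bounded Killing field on such a product is a sum of Killing fields of the factors, and its component on~$\R^d$ is constant. We now show that a point leaf restricts the groups acting on the spheres.

\begin{lemma}\label{lm:antip}
Let $M$ be compact and simply connected, with a polar foliation whose leaf over~$o$ is a point~$p$. Assume that $\Sigma=S\times\Sigma'$ and $W=W_S\times W'$, where $S$ is a round sphere of dimension at least two, and write $o=(o_S,o')$. Then $W_So_S\subseteq\{o_S,-o_S\}$.
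\end{lemma}

\begin{proof}
Let $N$ be the union of the leaves over $S\times\{o'\}$. It is a leaf of the coarser polar foliation $M\to\Sigma'/W'$, see~\cite[\S2.5]{lytchak}, hence a compact submanifold. For $q\in N$, the space $\nu_q\cap T_qN$ is the summand of $\nu_q$ that corresponds to~$S$ in~(P2). So each of its vectors is tangent to one of the totally geodesic submanifolds $c(S\times\{o'\})\subseteq N$. Therefore the foliation restricts to a polar foliation of~$N$, with these sections and with leaf space $S/W_S$.

From now on we work in~$N$. We write $W$, $o$ for $W_S$, $o_S$, and put $n=\dim N$, $k=\dim S$. The dimension formula in~(P3) is inherited from~$M$. In particular $m_F\le n-k\le n-2$ for each mirror~$F$.

Let $\Delta\subseteq S$ be a closed chamber containing~$o$. Choose an interior point $y\notin\pm Wo$ of~$\Delta$, and a point $q$ over~$y$. The geodesics of~$N$ from $p$ to~$q$ lie in the unique section through~$q$, and they correspond bijectively to the geodesics~$\sigma$ of~$S$ from $Wo$ to~$y$. Along such a geodesic, $d\exp_p$ respects the splitting into section and leaf, and is surjective in the leaf directions. Hence the multiplicity of a conjugate point at time~$t$ is the corresponding multiplicity in~$S$ plus $\sum_{F\ni\sigma(t)}m_F$; this is the splitting into horizontal and vertical index used in~\cite{wies}. In particular, $q$ is not conjugate to~$p$. Only the shortest geodesic from $o$ to~$y$ has index zero, so $N$ is simply connected. An extra turn around~$S$ increases the index, so each index occurs at most $2|Wo|$ times.

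By Morse theory the mod~$2$ Betti numbers of the loop space $\Omega N$ are bounded. By McCleary's theorem~\cite{mccleary}, this forces the algebra $H^*(N;\Z_2)$ to be generated by one element, say of degree $a\ge2$. The Eilenberg--Moore spectral sequence for $\Omega N$ then starts with the tensor product of an exterior algebra on a class of degree $a-1$ and a divided power algebra on a class of degree $n+a-2$. Moreover, a closed singular Riemannian foliation whose leaf space is a quotient of a round sphere by a finite group of isometries is taut \cite[Thm.~D]{wies}. For the leaf $\{p\}$ this says that the energy on the space of paths from $p$ to~$q$ is a $\Z_2$-perfect Morse function. We conclude:
\begin{equation}\label{eq:gap}
\text{at most one geodesic has index in }(0,n+a-2),\text{ and its index is }a-1.
\end{equation}

If all walls of $\Delta$ contain~$o$, then $Wo=\{o\}$. Otherwise let $F$ be a wall with $o\notin F$, let $r$ be its reflection, and put $z=ro$. The shortest geodesic from $z$ to~$y$ crosses only the mirror~$F$. Its index is $m_F\le n-2$, so $m_F=a-1$ by~\eqref{eq:gap}. By the uniqueness in~\eqref{eq:gap}, every other wall $F'$ of~$\Delta$ contains~$o$. Let $r'$ be the reflection in~$F'$. The point $r'z\ne o$ lies in $r'r\Delta$, which is separated from~$\Delta$ only by $F'$ and~$r'F$. So the shortest geodesic from $r'z$ to~$y$ has positive index at most $m_{F'}+m_F\le n+a-3$, and \eqref{eq:gap} gives $r'z=z$. Thus $Wo=\{o,z\}$.

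If $z\neq-o$, then the midpoint of $o$ and~$z$ lies on~$F$ and on all mirrors through~$o$. By~(P3), the leaf over it has smaller dimension than $\{p\}$, which is absurd.
\end{proof}

\section{The homogeneous case}\label{sect:hom}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
Let $p$ be a point leaf, lying over $o\in\Sigma$. Let $X$ be a Killing field of~$M$ and $c\in\Sec$. Since $c$ is totally geodesic, the tangential part $X^c=(dc)^*X$ is a Killing field of~$\Sigma$; here ${}^*$ denotes the adjoint. These fields are bounded and span $T_o\Sigma$, so $\Sigma$ and $W$ split as in Lemma~\ref{lm:refl}. By~(P2), the slice foliation splits along a decomposition $T_pM=V_0\oplus\dots\oplus V_l$, and $V_0$ is foliated by points.

For $x,y\in T_o\Sigma$ we have
\[
\langle\nabla_{c_*x}X,c_*y\rangle=\langle\nabla_xX^c,y\rangle.
\]
The right-hand side vanishes if $x$ and $y$ are tangent to different factors, or both to $\Sigma_1=\R^d$. Two vectors from different summands $V_i$ always lie in a common section, so $(\nabla X)_p$ preserves each~$V_i$. As a linear vector field on~$V_1$, it is orthogonal to the sections, hence tangent to the regular leaves. Therefore $(\nabla X)_p$ belongs to the Lie algebra of the group $L$ of orthogonal maps that preserve each $V_i$ and each leaf in~$V_1$.

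By Kostant~\cite{kostant}, the holonomy algebra of a compact homogeneous space is generated by the endomorphisms $(\nabla X)_p$. So the holonomy group is contained in~$L$, and de Rham's theorem gives $M=M_0\times\dots\times M_l$ with $T_pM_i=V_i$. The factors are homogeneous. Since $\exp_p$ maps leaves onto leaves, $\F$ is a product of polar foliations of the factors, and $M_0$ is foliated by points.

Let $i\ge2$. By \eqref{eq:dist} and Lemma~\ref{lm:antip}, $\delta(v)$ depends only on~$|v|$ for $v\in V_i$. Thus $M_i$ is a homogeneous Blaschke manifold, and these are symmetric of rank one \cite[Thm.~7.55]{besse}.

It remains to consider the case $M=M_1$. By~\eqref{eq:dist}, $\delta$ is constant on the leaves in $T_pM$, hence on the holonomy orbits. A de Rham factor with transitive holonomy is therefore a homogeneous Blaschke manifold. The other factors are symmetric by the Berger--Simons theorem. Hence $M$ is symmetric, say of rank~$\rho$. Its connected isotropy group~$K$ at~$p$ is the holonomy group. So the $K$-orbits are contained in the leaves, and $d\le\rho$.

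As $\R^d/W$ is compact, $W$ contains a lattice of translations. For such a translation~$\tau$ we have $c(\tau o)=p$. Since all the fields $X^c$ are constant, also $d_{\tau o}c=d_oc$, and thus $c\circ\tau=c$. Every geodesic through~$p$ therefore lies in an immersed torus of dimension~$d$. Some of these geodesics are dense in a maximal flat, so $d=\rho$. The leaves and the $K$-orbits now agree on a dense open set. Both families are equidistant, so they agree everywhere.
\end{proof}

\begin{remark}\label{rm:ddk}
Let $M=G/H$ be simply connected, with $G$ and $H$ compact and connected, and let $H$ act polarly. The kernel of the action of~$G$ on the factor~$M_0$ is a normal subgroup containing~$H$. So $M$ is symmetric if $H$ lies in no proper connected normal subgroup of~$G$. This recovers \cite[Thm.~1.1]{ddk}, which is to be read for indecomposable pairs $(G,H)$, as in its proof: a factor on which $H$ acts trivially can carry any invariant metric.
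\end{remark}

\section{The general case}\label{sect:general}

Let $M$ be a compact Riemannian manifold of positive dimension. For each centre~$q$, choose a polar foliation with isolated point leaf~$q$ and lift it to the universal cover~$\tilde M$. Let $\Sigma_q$, $W_q$ and $\Sec_q$ be the data of the lifted foliation, where we now regard the elements of $\Sec_q$ as maps into~$M$. Let $Z_q\subseteq\Sigma_q$ be the set of points whose leaves are lifts of~$q$. By~\eqref{eq:dist},
\begin{equation}\label{eq:distZ}
d(q,c(x))=d(x,Z_q)\qquad\text{for all }c\in\Sec_q,\ x\in\Sigma_q.
\end{equation}
A \emph{$k$-frame} is a linear isometric embedding of $\R^k$ into a tangent space. Fix $o_q\in Z_q$ and a $k$-frame $b_q$ of $\Sigma_q$ at~$o_q$, where $k=\dim\Sigma_q$.

We would like to differentiate these objects with respect to~$q$. The following lemma provides a substitute.

\begin{lemma}\label{lm:sard}
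Let $\phi\colon P\to M$ be a smooth map and $A\subseteq P$ any subset. For $a\in A$, let $T_aA\subseteq T_aP$ be the common kernel of the differentials of all smooth functions that are defined near~$a$ and vanish on~$A$. Then there is a null set in~$M$ such that $d\phi(T_aA)=T_{\phi(a)}M$ whenever $\phi(a)$ lies outside this set.
\end{lemma}

\begin{proof}
Let $A^j=\{a\in A:\dim T_aA=j\}$. For $a\in A^j$, choose $\dim P-j$ functions as above with independent differentials. On a neighbourhood $U$ of~$a$, their common zero set is a $j$-dimensional submanifold~$Y$ containing $A\cap U$. For all $a'\in A^j\cap U$ we have $T_{a'}A\subseteq T_{a'}Y$, hence equality. Countably many such $U$ cover~$A^j$. Now apply Sard's theorem to the maps $\phi|_Y$.
\end{proof}

For each $k$, we apply the lemma to the bundle of pairs of $k$-frames of~$M$ with a common foot point, and to its subset
\[
A_k=\{(c_*b_q,c'_*b_q): q\text{ a centre},\ \dim\Sigma_q=k,\ c,c'\in\Sec_q\}.
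\]
A centre outside the resulting null sets is called \emph{generic}. In the next three statements $p$ is a generic centre, and we omit the subscript~$p$.

\begin{proposition}\label{prop:killing}
For all $c,c'\in\Sec$ and $X\in T_pM$ there is a Killing field $\xi$ on~$\Sigma$ such that
\begin{equation}\label{eq:xi}
\xi(z)=(d_zc)^*X-(d_zc')^*X\qquad\text{for all }z\in Z.
\end{equation}
\end{proposition}

\begin{proof}
For a $k$-frame $g$ and $x\in\R^k$, let $g\cdot x$ be the parallel translate of~$g$ along the geodesic $\exp(tg(x))$, $0\le t\le1$. By iteration we define $g\cdot\alpha$ for every finite sequence, or \emph{word}, $\alpha$ of vectors in~$\R^k$. Let $e_\alpha(g)$ be the foot point of $g\cdot\alpha$; it depends smoothly on~$g$. We use this notation in~$M$ and in the~$\Sigma_q$. It is compatible with the maps in~$\Sec_q$, since they are totally geodesic.

Put $f=c_*b$ and $f'=c'_*b$. As $p$ is generic, there is a vector $(\zeta,\zeta')\in T_{(f,f')}A_k$ that projects to~$X$. For each word $\alpha$, define
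\[
J_\alpha=de_\alpha(\zeta),\qquad J'_\alpha=de_\alpha(\zeta'),\qquad
\xi_\alpha=(dc)^*J_\alpha-(dc')^*J'_\alpha\in T_{e_\alpha(b)}\Sigma.
\]
We will show that $\xi_\alpha$ depends only on the point $e_\alpha(b)$.

Let $\alpha,\beta$ be words with $e_\alpha(f)=e_\beta(f)$ and $e_\alpha(f')=e_\beta(f')$. On the open set of frames~$g$ with $d(e_\alpha(g),e_\beta(g))<\inj M$, consider the smooth map
\[
h(g)=(g\cdot\alpha)^*\exp_{e_\alpha(g)}^{-1}\bigl(e_\beta(g)\bigr)\in\R^k.
\]
We have $dh(\zeta)=(f\cdot\alpha)^*(J_\beta-J_\alpha)$, and likewise for~$\zeta'$. Suppose that $h(g)=h(g')$ for all $(g,g')\in A_k$ near $(f,f')$. Then $dh(\zeta)=dh(\zeta')$, which means that
\begin{equation}\label{eq:compare}
\xi_\alpha=(d_{e_\alpha(b)}c)^*J_\beta-(d_{e_\alpha(b)}c')^*J'_\beta.
\end{equation}
We verify this supposition in two cases. Let $q$ be the foot point of $(g,g')$, and let $\varepsilon=\frac13\inj M$.

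\smallskip
\textit{Case} (a): $\alpha=(\omega,x,y)$ and $\beta=(\omega,y')$, where $\omega$ is any word, $|x|,|y|,|y'|<\varepsilon$, and $e_\alpha(b)=e_\beta(b)$. The points $e_\alpha(b_q)$ and $e_\beta(b_q)$ are joined in $\Sigma_q$ by a geodesic of length less than $\inj M$. Every element of $\Sec_q$ maps it to a shortest geodesic of~$M$. So both $h(g)$ and $h(g')$ are the coordinates of its initial vector in the frame $b_q\cdot\alpha$. Equation~\eqref{eq:compare} gives $\xi_\alpha=\xi_\beta$.

\smallskip
\textit{Case} (b): $z=e_\alpha(b)$ lies in~$Z$, and $\beta$ is empty. By~\eqref{eq:distZ}, there is a geodesic in $\Sigma_q$ from $e_\alpha(b_q)$ to~$Z_q$ of length $d(e_\alpha(g),q)<\inj M$. Every element of $\Sec_q$ maps it to a shortest geodesic ending at~$q$, so again $h(g)=h(g')$. Here $J_\beta=J'_\beta=X$, and \eqref{eq:compare} says that $\xi_\alpha$ is the right-hand side of~\eqref{eq:xi}.

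\smallskip
Since $\inj\Sigma\ge\inj M$, each word $\omega$ defines a smooth vector field $\xi^\omega$ on the $\varepsilon$-ball around $e_\omega(b)$, by
\[
\xi^\omega\bigl(e_{(\omega,y)}(b)\bigr)=\xi_{(\omega,y)},\qquad |y|<\varepsilon.
\]
By Case~(a), the fields $\xi^\omega$ and $\xi^{(\omega,x)}$ agree on their common domain if $|x|<\varepsilon$. For fixed~$y$, the Jacobi fields $t\mapsto J_{(\omega,ty)}$ and $t\mapsto J'_{(\omega,ty)}$ come from variations through geodesics of speed~$|y|$, so their inner products with the velocity are constant. Hence $\nabla\xi^\omega$ is skew-symmetric at $e_\omega(b)$. Applying this to the words $(\omega,x)$, we see that $\xi^\omega$ is a Killing field on the whole ball.

Thus the local Killing field $\xi^\emptyset$ can be continued along every path, and its continuation along the broken geodesic described by~$\omega$ is~$\xi^\omega$. As $\Sigma$ is simply connected, the monodromy principle shows that all $\xi^\omega$ are restrictions of one Killing field~$\xi$. It satisfies~\eqref{eq:xi} by Case~(b).
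\end{proof}

\begin{proposition}\label{prop:section}
The manifold $\Sigma$ is a product of a Euclidean space and round spheres, $W$ splits accordingly, and the fields $\xi$ of Proposition~\ref{prop:killing} are bounded. Moreover, $\tilde M$ is compact.
\end{proposition}

\begin{proof}
If $y\in T_o\Sigma$ is orthogonal to all the vectors $\xi(o)$, then $c_*y=c'_*y$ for all $c,c'$. Since the point leaf is isolated, $y=0$. So these fields span $T_o\Sigma$, and the connected isometry group $G$ of~$\Sigma$ is transitive.

Fix one such field~$\xi$. For $z\in Z$, choose $g_z\in G$ with $g_z(z)=o$, and put $\xi_z=(g_z)_*\xi\in\g g$. By~\eqref{eq:xi} we have $|\xi_z(o)|\le2|X|$, and the Killing form of~$\g g$ takes the same value on all~$\xi_z$. Suppose that the $\xi_z$ are unbounded for some norm on~$\g g$. Then a sequence of the $\xi_z/\|\xi_z\|$ converges to a non-zero element of the isotropy algebra at~$o$ which is null for the Killing form. This is impossible, as the Killing form is negative definite on the isotropy algebra of an effective Riemannian homogeneous space. So the $\xi_z$ are bounded in~$\g g$. By~\eqref{eq:distZ}, every point of~$\Sigma$ is within distance $\diam M$ of~$Z$. Hence $\xi$ has bounded length.

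Now Lemma~\ref{lm:refl} applies. For $z\in Z$, the group $W_z$ fixes no non-zero tangent vector. So $\Sigma_0$ is a point, and the Euclidean component of~$z$ is a vertex of a chamber of~$W_1$. A chamber of a discrete Euclidean reflection group has finitely many vertices, so these components lie in finitely many $W_1$-orbits. Since all of $\Sigma$ is within bounded distance of~$Z$, the quotient $\Sigma/W$ is compact. By~\eqref{eq:dist}, $\tilde M$ is bounded.
\end{proof}

\begin{lemma}\label{lm:closed}
Every geodesic loop at~$p$ is a closed geodesic. If $M$ is simply connected, then for each $z\in Z$ there is an isometry $\tau$ of~$\Sigma$ which preserves every bounded Killing field and satisfies $\tau(o)=z$ and $c\circ\tau=c$ for all $c\in\Sec$.
\end{lemma}

\begin{proof}
Let $z\in Z$, and let $y\in T_o\Sigma$ and $y'\in T_z\Sigma$ be vectors of equal length such that $\langle\xi(o),y\rangle=\langle\xi(z),y'\rangle$ for every bounded Killing field~$\xi$. We claim that
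\begin{equation}\label{eq:return}
d_zc(y')=c_*y\qquad\text{for all }c\in\Sec.
\end{equation}
By~\eqref{eq:xi}, the vector $u=d_zc(y')-c_*y\in T_pM$ does not depend on~$c$. From $|u+c_*y|=|y|$ we get $|u|^2=-2\langle u,c_*y\rangle$ for all~$c$. Replace $c$ by $c\circ w$ and average over $w\in W_o$. As $W_o$ has no non-zero fixed vector, we obtain $u=0$.

A geodesic loop at $p$ has the form $c\circ\sigma$, where $\sigma$ is a geodesic from $o$ to a point of~$Z$. Killing fields have constant inner product with~$\dot\sigma$. So \eqref{eq:return} applies to the initial and final velocities of~$\sigma$, which proves the first assertion.

If $M$ is simply connected, then $Z=Wo$. By Lemma~\ref{lm:antip}, we have $z=\tau(o)$ for an isometry~$\tau$ which is a translation on~$\R^d$ and $\pm\id$ on each sphere. It preserves every bounded Killing field. By~\eqref{eq:return} with $y'=d\tau(y)$, the totally geodesic immersions $c\circ\tau$ and $c$ have the same differential at~$o$, so they coincide.
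\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Almost all points of $M$ are generic centres, so $\tilde M$ is compact by Proposition~\ref{prop:section}. Lifts of centres are centres, so we may assume that $M$ is simply connected. We show that $\delta$ is invariant under parallel transport.

By Rademacher's theorem, almost every $v\in TM$ is a point of differentiability of~$\delta$ whose foot point~$p$ is a generic centre. Fix such a~$v$, and extend it to a parallel field $v_s$ along a curve $p_s$ with $\dot p_0=X\in T_pM$. We claim that $\frac{d}{ds}\big|_0\delta(v_s)=0$. This is clear if $\delta(v)=0$, since $\delta\ge0$. So assume that $\ell=\delta(v)>0$.

Write $v=c_*x$. The geodesics $\exp(tv_s)$ define a Jacobi field $J$ with $J(0)=X$ and $J'(0)=0$. As $c$ is totally geodesic, $(dc)^*J$ is a Jacobi field of~$\Sigma$. By Proposition~\ref{prop:section}, there is a bounded Killing field $\eta$ on~$\Sigma$ with $\eta(o)=(d_oc)^*X$ and $(\nabla\eta)_o=0$. Comparing initial values, we find that $\eta$ agrees with $(dc)^*J$ along $\exp_o(tx)$.

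Let $\sigma\colon[0,\ell]\to\Sigma$ be a shortest unit speed geodesic from $Z$ to $\exp_ox$, and put $z=\sigma(0)$. By~\eqref{eq:distZ}, $c\circ\sigma$ is a shortest geodesic from $p$ to $\exp_pv$. Extend it to a smooth family of curves from $p_s$ to $\exp(v_s)$. Their lengths are at least $\delta(v_s)$, with equality for $s=0$. The first variation formula therefore gives
\[
\frac{d}{ds}\Big|_0\delta(v_s)=\langle\eta(\sigma(\ell)),\dot\sigma(\ell)\rangle-\langle(d_zc)^*X,\dot\sigma(0)\rangle.
\]
With $\tau$ as in Lemma~\ref{lm:closed}, we have $(d_zc)^*X=d\tau\bigl((d_oc)^*X\bigr)=\eta(z)$. Since $\langle\eta,\dot\sigma\rangle$ is constant, the claim follows.

Thus the derivative of $\delta$ along the horizontal lift of any vector field of~$M$ vanishes almost everywhere. As $\delta$ is locally Lipschitz, Fubini's theorem in flow boxes shows that $\delta$ is constant along almost all flow lines, and by continuity along all of them. Hence $\delta$ is invariant under parallel transport.

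Let $M'$ be a de Rham factor of~$M$. Its function $\delta$ is a restriction of that of~$M$, so it is invariant under parallel transport as well. If the holonomy group of~$M'$ is transitive on the unit sphere, then $\delta(v)$ depends only on~$|v|$ for $v\in TM'$, and $M'$ is a Blaschke manifold. Otherwise $M'$ is symmetric by the Berger--Simons theorem.
\end{proof}

\section{Some remarks on the hypotheses}\label{sect:remarks}

Corollary~\ref{cor:main} fails without simple connectivity, but all exceptions can be listed. Let $N$ be an irreducible simply connected symmetric space of compact type. If $N=\C P^{2m+1}$ with $m\ge1$, let $\Gamma(N)$ be generated by an isometric involution without fixed points. Such an involution is induced by a quaternionic structure on $\C^{2m+2}$ and is unique up to conjugacy. In all other cases, let $\Gamma(N)$ be the group of isometries that commute with the connected isometry group. This group is finite and acts freely, and its orbit through~$x$ is the fixed point set of the connected isotropy group at~$x$.

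Like Corollary~\ref{cor:main}, the next result relies on~\cite{blaschke}.

\begin{theorem}\label{th:quot}
All points of a compact Riemannian manifold $M$ are centres if and only if $M$ is isometric to $(N_1\times\dots\times N_r)/\Gamma$, where the $N_i$ are irreducible simply connected symmetric spaces of compact type and $\Gamma\subseteq\Gamma(N_1)\times\dots\times\Gamma(N_r)$.
\end{theorem}

\begin{proof}
Let $M$ be such a quotient, and let $x=(x_i)\in\tilde M$. If $N_i=\C P^{2m+1}$ with $m\ge1$ and involution~$j$, let $H_i=\mathsf U(1)\times\mathsf U(1)\times\mathsf U(2m)$ be the stabilizer of the orthogonal lines $x_i$ and~$jx_i$. It acts polarly, with section $\R P^2$. Otherwise let $H_i$ be the connected isotropy group at~$x_i$. The product of the $H_i$ acts polarly with isolated fixed point~$x$, and $\Gamma$ normalizes this action. So its orbit foliation descends to~$M$, and the image of $x$ is a centre.

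Conversely, assume that all points of $M=\tilde M/\Gamma$ are centres. By Theorem~\ref{th:main} and~\cite{blaschke}, $\tilde M=N_1\times\dots\times N_r$ is symmetric of compact type. Let $\gamma\in\Gamma$. By Lemma~\ref{lm:closed} and the first variation formula, the Lipschitz function $d(x,\gamma x)$ has vanishing derivative almost everywhere, so it is constant. An isometry of constant displacement of~$\tilde M$ is a product of isometries $\gamma_i$ of constant displacement of the factors~\cite{wolf}. In particular, the projection of $\Gamma$ to each factor acts freely.

Suppose that $N_i$ has rank one and is not a sphere. Its Euler characteristic is positive, so this projection meets the connected isometry group trivially. The isometry group is connected unless $N_i=\C P^h$, in which case it has two components, and a free involution requires $h$ to be odd. So the projection lies in $\Gamma(N_i)$, up to conjugacy.

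Let $N_i$ be any other factor. For each $x\in\tilde M$, both $x$ and $\gamma x$ are isolated point leaves of one polar foliation. By Theorem~\ref{th:hom}, this foliation is a product, and either its leaves in $N_i$ are isotropy orbits or $N_i$ is a sphere. In the first case $\gamma_ix_i\in\Gamma(N_i)x_i$. In the second case $\gamma_ix_i=\pm x_i$, since otherwise the shortest geodesic from $x_i$ to $\gamma_ix_i$ would consist of point leaves. Thus $\gamma_ix_i\in\Gamma(N_i)x_i$ for all~$x_i$, and $\gamma_i\in\Gamma(N_i)$ by connectedness.
\end{proof}

For instance, all points of $\C P^3/\Z_2$ are centres, although this space is not globally symmetric. The remaining hypotheses of Theorem~\ref{th:main} are needed even for local symmetry.

\begin{example}
Compactness cannot be replaced by completeness, in Theorem~\ref{th:main} or in Theorem~\ref{th:hom}. The distance spheres around any point of a Hadamard manifold of dimension at least two form a polar foliation. This applies to the non-symmetric Damek--Ricci spaces, whose isotropy actions are not polar by~\cite[\S5]{ddk}.
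\end{example}

\begin{example}
The point leaves in Theorem~\ref{th:main} have to be isolated. For any rotationally symmetric metric on $S^n$, $n\ge3$, each point is fixed by a conjugate of $\mathsf{SO}(n-1)\subset\mathsf{SO}(n)$, and this group acts polarly.
\end{example}

\begin{example}
It is not enough that the centres fill a given proportion $1-\varepsilon$ of the volume. Consider the Zoll metric $(1+\psi(\cos r))^2dr^2+\sin^2r\,d\theta^2$ on~$S^2$, see~\cite[Ch.~4]{besse}, where $\psi\neq0$ is smooth, odd, supported in $(-\varepsilon,\varepsilon)$, and $|\psi|<1$. It is not round, and so it is not Blaschke, by Green's theorem~\cite[Ch.~5]{besse}. The band $|\cos r|\le\varepsilon$ carries the proportion~$\varepsilon$ of the area.

Let $p$ lie outside the band. A geodesic from~$p$ crosses the band in the same time, and with the same change of~$\theta$, as in the round metric, because the odd function $\psi$ contributes nothing to the Clairaut integrals. Hence all unit speed geodesics from~$p$ first reach the antipodal point at time~$\pi$. The distance circles around~$p$ then form a polar foliation, and $p$ is a centre.
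\end{example}

\section{Open questions}\label{sect:open}

Small distance spheres show that Theorem~\ref{th:main} has no local version in codimension one. Suppose, however, that each point of a Riemannian manifold is a point leaf of a polar foliation of a small ball, with an irreducible Weyl group of rank at least two. We do not know whether the manifold must be locally symmetric.

Terng and Thorbergsson~\cite{tt} conjectured that a compact Riemannian manifold with the homotopy type of a compact symmetric space is symmetric if all of its points are taut. Generic centres are taut, by Proposition~\ref{prop:section} and~\cite[Thm.~D]{wies}. It would be interesting to know whether, on a compact simply connected manifold, tautness of all points already makes $\delta$ invariant under parallel transport.

\end{document}
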